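\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Lyapunov exponents of orbit equivalent flows]{Lyapunov exponents of orbit equivalent flows via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gelfert and Motter that a time reparameterization of a flow divides all Lyapunov exponents at a regular point by a common factor. The proof consists of a dimension count and one application of Hadamard's inequality, followed by an exchange of the two flows. It uses no variational equations, invariant splittings, angle estimates, or quotient cocycles. Only forward regularity is required, and the exponent of the flow direction need not be simple.
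\end{abstract}
\keywords{Time changes, Lyapunov exponents, Lyapunov regularity, normal bases}
\maketitle

\section{Introduction}

A Lyapunov exponent is a rate of growth per unit time, and so depends on the clock with which a flow is observed. This matters in theories that have no preferred clock, such as general relativity, where one cosmological model was found to have a positive or a vanishing exponent according to the choice of time~\cite{FraMat:88}. For changes of time $d\tau=r(x)\,dt$, the dependence is described by the law
\begin{equation}\label{law}
 \lambda_i^r(x)\,r_+(x)=\lambda_i(x),\qquad i=1,\ldots,n.
\end{equation}
Here $\lambda_i$ and $\lambda_i^r$ are the exponents before and after the change, $n$ is the dimension of the phase space, and $r_+(x)$ is the forward time average of $r$, assumed positive and finite. The law was derived by Motter~\cite{Mot:03} for typical orbits in Euclidean space and extended to Riemannian manifolds in~\cite{MotGel:09}. Gelfert and Motter~\cite[Theorem~1]{GelMot:10} formulated it for individual points that are Lyapunov regular for both flows. That theorem is our subject. We do not consider their further results on pressure, recurrence, and dimension.

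The basic geometric fact is that the two linearized flows differ only by vectors tangent to the orbit~\cite{AnoSin:67,Par:86,Mot:03}. The difficulty is that these vectors can be large. We know of two ways in which this has been handled for general orbits. In~\cite{GelMot:10}, the difference is computed from the variational equations and then controlled by means of the Oseledets splitting and the subexponential behavior of its angles. Alternatively, one passes to the quotient by the flow direction, that is, to the linear Poincar\'e flow; compare~\cite{Mot:03} and, for Anosov flows, \cite[Lemma~2.26]{But:17}. The work then lies in showing that the full spectrum is the union of the spectra on the invariant line and on the quotient, a statement of the kind proved for random matrices in~\cite{FurKif:83}. On either route one must also show that $r$ varies subexponentially along the orbit.

The proof given here needs none of these steps. Its idea is to ask only for the inequality $\lambda_i\le r_+\lambda_i^r$, since the opposite one follows by symmetry. To obtain it, we form a determinant in which one column is transported by the new flow and all the others by the old one, and we bound it by the product of the lengths of its columns. The tools are classical. The combination of normal bases with a bound on the determinant goes back to Lyapunov~\cite{Lya:92} (see~\cite[Chapter~2]{BarPes:23}), and the dimension count is the one in the Courant--Fischer theorem. What we add is their use on this mixed determinant. The argument also shows that ($i$) regularity in forward time suffices, ($ii$) no simplicity or hyperbolicity of the spectrum is needed, and ($iii$) one inequality survives when the point is regular for only one of the flows.

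Section~\ref{sec:2} fixes the setting, and Section~\ref{sec:3} compares the two linearized flows. Section~\ref{sec:4} contains the proof of~\eqref{law}, followed by its version for invariant measures and two examples. We end with some comments on the hypotheses.

\section{Flows and changes of time}\label{sec:2}

Let $M$ be an $n$-dimensional $C^2$ manifold with a Riemannian metric. Compactness is not assumed. Let $\Phi=\{\varphi^t\}_{t\in\bR}$ be a flow on $M$, of class $C^1$ jointly in time and space, with generating vector field $f$. We write $\widehat M\eqdef\{p\in M\colon f(p)\ne0\}$, which is an open invariant set.

A second $C^1$ flow $\Phi_r=\{\varphi_r^\tau\}_{\tau\in\bR}$ with the same orbits is the \emph{time reparameterization} of $\Phi$ by a continuous function $r\colon\widehat M\to\bR_{>0}$ if, for all $p\in\widehat M$ and $t\in\bR$,
\begin{equation}\label{change}
 \varphi^t(p)=\varphi_r^{\tau(p,t)}(p),
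 \qquad\text{where}\quad
 \tau(p,t)\eqdef\int_0^t r(\varphi^s(p))\,ds,
\end{equation}
and $\tau(p,\cdot)$ maps $\bR$ onto $\bR$. The generator of $\Phi_r$ on $\widehat M$ is then $f/r$. This covers the setting of~\cite[Section~2]{GelMot:10} in every smoothness class considered there. We put
\[
 r_+(x)\eqdef\lim_{t\to\infty}\frac{\tau(x,t)}{t}
\]
at the points where this limit exists.

\begin{remark}\label{rem:sym}
The two flows play symmetric roles. The inverse of $\tau(p,\cdot)$ has derivative $1/r(\varphi_r^\tau(p))$ at $\tau$, so $\Phi$ is the time reparameterization of $\Phi_r$ by $1/r$. If $0<r_+(x)<\infty$, then the forward average of $1/r$ along the $\Phi_r$-orbit of $x$ is $\lim_{t\to\infty}t/\tau(x,t)=1/r_+(x)$.
\end{remark}

\section{Linearized flows}\label{sec:3}

Given $x\in\widehat M$, write $x_t\eqdef\varphi^t(x)$ and consider the linear isomorphisms
\[
 A_t\eqdef D_x\varphi^t,\qquad
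 B_t\eqdef (D_x\varphi_r^\tau)\big|_{\tau=\tau(x,t)}
\]
from $T_xM$ to $T_{x_t}M$. The following relations are well known (compare~\cite[Sections~3 and~4.1]{GelMot:10}). We include the standard proof by the chain rule.

\begin{lemma}\label{lem}
For every $t\in\bR$ and $v\in T_xM$ we have
\begin{equation}\label{AB}
 B_tf(x)=\frac{r(x)}{r(x_t)}\,A_tf(x)
 \qquad\text{and}\qquad
 B_tv-A_tv\in\bR\,A_tf(x).
\end{equation}
\end{lemma}

\begin{proof}
Each flow preserves its generator, so $A_tf(x)=f(x_t)$ and $B_t(f/r)(x)=(f/r)(x_t)$. This gives the first relation. The continuous function $\tau$ is $C^1$ by the implicit function theorem, applied to a component of $\varphi_r^\tau(p)=\varphi^t(p)$, in a chart, for which the corresponding component of $f/r$ is nonzero. Differentiating~\eqref{change} in $p$ now gives
\begin{equation}\label{chain}
 A_tv=B_tv+\big(D_x\tau(\cdot,t)\,v\big)\,\frac{f(x_t)}{r(x_t)},
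\end{equation}
and hence the second relation.
\end{proof}

\section{Transformation of Lyapunov exponents}\label{sec:4}

\subsection{Exponents at a point}

For $v\in T_xM$, let
\[
 \lambda^+(x,v)\eqdef\limsup_{t\to\infty}\frac1t\log\|D_x\varphi^t(v)\|\in[-\infty,\infty],
\]
where $\log0=-\infty$. The sets $V_c\eqdef\{v\colon\lambda^+(x,v)\le c\}$ are nested linear subspaces, so only finitely many of them are distinct. The \emph{Lyapunov exponents} $\lambda_1(x)\le\cdots\le\lambda_n(x)$ are the values of $\lambda^+(x,\cdot)$ on nonzero vectors, repeated so that exactly $\dim V_c$ of them are at most $c$. Extending a basis of each of these subspaces to one of the next produces a \emph{normal basis}, that is, a basis $v_1,\ldots,v_n$ with $\lambda^+(x,v_j)=\lambda_j(x)$. Any prescribed nonzero vector can be included in such a basis, by choosing it first at the stage where it appears.

The point $x$ is \emph{forward regular} for $\Phi$ if its exponents are finite and
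\begin{equation}\label{reg}
 \lim_{t\to\infty}\frac1t\log|\det D_x\varphi^t|=\lambda_1(x)+\cdots+\lambda_n(x),
\end{equation}
the determinant being computed in orthonormal bases. \emph{Lyapunov regularity}, for which~\cite{GelMot:10} refers to Barreira and Pesin, consists of forward regularity, backward regularity, and a compatibility condition between the two (see~\cite[Section~2.4]{BarPes:23}). We write $\lambda_r^+(x,v)$ and $\lambda_i^r(x)$ for the exponents of $\Phi_r$.

Finally, $\vol(u_1,\ldots,u_n)$ denotes the absolute value of the determinant of $n$ tangent vectors in an orthonormal basis. Hadamard's inequality states that $\vol(u_1,\ldots,u_n)\le\|u_1\|\cdots\|u_n\|$.

\begin{proposition}\label{prop}
If $x\in\widehat M$ is forward regular for $\Phi$ and $0<r_+(x)<\infty$, then $\lambda_i(x)\le r_+(x)\,\lambda_i^r(x)$ for $i=1,\ldots,n$.
\end{proposition}

\begin{proof}
Take a normal basis $v_1,\ldots,v_n$ for $\Phi$ that contains $f(x)$, and fix $i$. The subspace $\{v\colon\lambda_r^+(x,v)\le\lambda_i^r(x)\}$ has dimension at least $i$, so it contains a nonzero vector of the form
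\[
 w=c_iv_i+\cdots+c_nv_n.
\]
Choose $k\ge i$ with $c_k\ne0$ and, if possible, with $v_k\ne f(x)$. In the determinant with columns $A_tv_1,\ldots,A_tv_n$, replace the $k$th column by $B_tw$. If $v_k\ne f(x)$, then $A_tf(x)$ is one of the other columns, so by~\eqref{AB} the determinant is multiplied by $c_k$. Otherwise $w=c_kf(x)$, and by~\eqref{AB} it is multiplied by $c_k\,r(x)/r(x_t)$. In both cases Hadamard's inequality gives
\begin{equation}\label{had}
 |c_k|\min\Big\{1,\frac{r(x)}{r(x_t)}\Big\}\vol(v_1,\ldots,v_n)\,|\det A_t|
 \le\|B_tw\|\prod_{j\ne k}\|A_tv_j\|.
\end{equation}
Since $r$ has a finite forward average, $r(x_t)$ is bounded above along some sequence of times $t\to\infty$. Apply $\frac1t\log$ to~\eqref{had} and take the upper limit along this sequence. Using~\eqref{reg} on the left and $\tau(x,t)/t\to r_+(x)$ on the right, we obtain
\[
 \sum_{j}\lambda_j(x)\le r_+(x)\,\lambda_r^+(x,w)+\sum_{j\ne k}\lambda_j(x).
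\]
Hence $\lambda_i(x)\le\lambda_k(x)\le r_+(x)\,\lambda_r^+(x,w)\le r_+(x)\,\lambda_i^r(x)$.
\end{proof}

\begin{theorem}\label{thm}
Let $x\in\widehat M$ be forward regular for both $\Phi$ and $\Phi_r$, and suppose that $0<r_+(x)<\infty$. Then
\[
 \lambda_i^r(x)\,r_+(x)=\lambda_i(x),\qquad i=1,\ldots,n.
\]
In particular, the two flows have equally many positive, zero, and negative exponents at $x$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop} gives $\lambda_i(x)\le r_+(x)\,\lambda_i^r(x)$. By Remark~\ref{rem:sym} it also applies with the flows exchanged, and gives $\lambda_i^r(x)\le\lambda_i(x)/r_+(x)$.
\end{proof}

This contains~\cite[Theorem~1]{GelMot:10}, where $x$ is assumed to be Lyapunov regular for both flows and the exponent of the flow direction is assumed to be simple.

\begin{remark}\label{rem:fix}
When $r$ is positive and continuous on all of $M$, one may also admit fixed points, as is done in the definition of $\widehat M$ in~\cite{GelMot:10}. At such a point $x$ the law is immediate. In a chart centered at $x$ we have $\varphi_r^\tau(p)=D_x\varphi_r^\tau(p)+o(|p|)$, uniformly for bounded $\tau$. Since $\tau(p,t)\to r(x)t$ as $p\to x$, equation~\eqref{change} gives $D_x\varphi^t=D_x\varphi_r^{r(x)t}$. As $r_+(x)=r(x)$, this implies~\eqref{law}.
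\end{remark}

\subsection{Exponents of a measure}

Let $\mu$ be a $\Phi$-invariant Borel probability measure on $\widehat M$ (or on $M$, in the situation of Remark~\ref{rem:fix}) with $r\in L^1(\mu)$. The corresponding invariant probability measure of $\Phi_r$ is given by $d\mu_r=r\,d\mu/\int r\,d\mu$; see~\cite{CorFomSin:82}. Integrating~\eqref{law} yields the formula of~\cite[Corollary~1]{GelMot:10}. We state almost everywhere regularity as a hypothesis; in~\cite{GelMot:10} it is taken from the multiplicative ergodic theorem.

\begin{corollary}
If $\mu$-almost every point is forward regular for both flows and $\lambda_i\in L^1(\mu)$, then $\lambda_i^r\in L^1(\mu_r)$ and
\[
 \int\lambda_i^r\,d\mu_r\int r\,d\mu=\int\lambda_i\,d\mu.
\]
\end{corollary}

\begin{proof}
By Birkhoff's theorem, $r_+$ is the conditional expectation of $r$ with respect to the invariant sets. Thus $0<r_+<\infty$ almost everywhere, and $\int\psi\,r\,d\mu=\int\psi\,r_+\,d\mu$ for every invariant measurable $\psi\ge0$. Apply this to the positive and negative parts of the invariant function $\lambda_i^r=\lambda_i/r_+$.
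\end{proof}

\subsection{Individual vectors and irregular points}

The next two examples are not needed for the proof, but they explain its form. In both, $M$ is the Euclidean plane, $\varphi^t(s,y)=(s+t,e^{-t}y)$, and $x=(0,0)$. Then $A_t=\operatorname{diag}(1,e^{-t})$, so $x$ is Lyapunov regular for $\Phi$ with exponents $-1$ and $0$. The function $r$ will be smooth and at least $1$, so that $\Phi_r$ is a complete smooth flow. We compute $B_t$ from~\eqref{chain}.

\begin{example}[Noninvariance of the exponent of a vector]\label{ex:1}
Let $r(s,y)=2+\sin y$. Then $\tau(x,t)=2t$ for all $t\in\bR$, and
\[
 B_t=\begin{pmatrix}1&-\frac12(1-e^{-t})\\[2pt]0&e^{-t}\end{pmatrix}.
\]
The vectors $(1,2)$ and $(1,0)$ are eigenvectors for all $t$, so $x$ is Lyapunov regular for $\Phi_r$ with exponents $-1/2$ and $0$, in agreement with Theorem~\ref{thm}. For $v=(0,1)$, however, we have $\lambda^+(x,v)=-1$ and $\lambda_r^+(x,v)=0$. Thus~\eqref{law} does not hold vector by vector, which is why we select $w$ by a dimension count. In particular, the intermediate statement~\cite[Proposition~2]{GelMot:10}, that $A_tv$ and $B_tv$ grow at the same rate for every $v\ne0$, is too strong as written.
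\end{example}

\begin{example}[Strict inequality at an irregular point]\label{ex:2}
Let $r(s,y)=(1+e^{-s})(2+\sin(e^sy))$. Since $e^sy$ is constant along orbits, we find $\tau(x,t)=2(t+1-e^{-t})$, hence $r_+(x)=2$, and
\[
 B_t=\begin{pmatrix}\dfrac{2}{1+e^{-t}}&-\dfrac{t+1-e^{-t}}{2(1+e^{-t})}\\[10pt]0&e^{-t}\end{pmatrix}.
\]
For every $v\ne0$, the quantity $\log\|B_tv\|$ is $O(\log t)$ as $t\to\infty$ and $O(|t|)$ as $t\to-\infty$. Therefore
\begin{equation}\label{exact}
 \lim_{\tau\to\pm\infty}\frac1\tau\log\|D_x\varphi_r^\tau(v)\|=0,
\end{equation}
and $\lambda_1(x)=-1<0=r_+(x)\lambda_1^r(x)$. The determinant of $D_x\varphi_r^\tau$ has forward growth rate $-1/2$, so~\eqref{reg} fails for $\Phi_r$. Thus regularity for only one flow does not suffice in Theorem~\ref{thm}. Moreover, by~\eqref{exact}, the trivial splitting of $T_xM$ has exact two-sided growth rates for $\Phi_r$, and any condition on angles between distinct summands is vacuous. These consequences of Lyapunov regularity therefore cannot replace regularity itself as a hypothesis.
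\end{example}

\section{Concluding remarks}

The proof of Theorem~\ref{thm} never estimates the difference $B_tv-A_tv$. Either this difference is removed by a column operation, or $v$ is tangent to the orbit and the difference is known exactly. For this reason no bound on $f$, on $r$, or on their derivatives is required, and the orbit may leave every compact set or accumulate on fixed points at which $r$ is singular. The only asymptotic information used is the average $r_+(x)$ and the growth rate~\eqref{reg} of volume for each flow. Each of the two volume conditions gives one of the two inequalities that make up~\eqref{law}. Example~\ref{ex:2}, together with the symmetry of Remark~\ref{rem:sym}, shows that neither condition can be omitted.

\end{document}
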